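# How hard is it to make room for (a few) couples?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Maximum Matching with Couples, as many residents as possible are to be assigned to hospitals, where $k$ couples apply jointly for pairs of posts. Marx and Schlotter gave a randomized fixed-parameter algorithm for the parameter $k$ in 2011. Its randomness goes into a linear representation of a gammoid, and no deterministic fixed-parameter algorithm has been known. We give one, with running time $2^{O(k^2\log k)}\cdot n^{O(1)}$.

Our main tool makes the linear representation unnecessary. For every gammoid and every $r$, we compute $2^{O(r^2\log r)}\log n$ colorings such that a set of at most $r$ elements is independent if and only if it is colorful under one of them. This also derandomizes weighted matroid parity and the computation of representative families in gammoids, and it extends to paths with lengths.

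## 1 Introduction

This paper derandomizes a fixed-parameter algorithm for matching markets with couples, together with the matroid technique on which it rests. We first explain the problem and why randomness has been hard to remove from it.

**Matching with couples.** Assigning a maximum number of single residents to acceptable hospitals is a bipartite matching problem. When couples apply for *pairs* of posts, the problem becomes NP-hard [20]. Couples typically form a small part of the market, so their number $k$ is a natural parameter. Trying all placements of the couples takes $n^{O(k)}$ time. Marx and Schlotter [20] showed that $f(k)\cdot n^{O(1)}$ time suffices for a *randomized* algorithm.

The difficulty lies with the singles. Suppose they are already assigned. A couple that takes a post displaces a single, who displaces another single, and so on, until someone moves to a vacant post. These chains can be arbitrarily long, and the $2k$ chains must be disjoint.

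*Example 1.* The singles on posts $a_1,\dots,a_t$ can each move only to post $z$. The single on $z$ can move only to a vacant post $z'$. Any one $a_i$ can be cleared for a couple, but no two can. Thus $a_1$ conflicts with unboundedly many posts, although the one post $z'$ explains all of these conflicts.

**Gammoids and randomness.** A set of vertices in a digraph is *linked* if disjoint paths lead from its members to a given target set. The linked sets are the independent sets of a matroid called a *gammoid*, and the sets of posts that can be cleared are of this kind. Marx [18] gave a fixed-parameter algorithm for packing small blocks into an independent set of a matroid represented by a matrix. For gammoids, that matrix is obtained by substituting random values. The same step makes algorithms based on representative families [8] randomized on gammoids.

Finding the matrix deterministically is a long-standing open problem. Misra et al. [21] do so in polynomial time for each fixed rank, but the exponent grows with the rank. Quasi-polynomial constructions are due to Lokshtanov et al. [15] for transversal matroids and to Gurjar et al. [10] for gammoids. Neither bound gives a fixed-parameter algorithm.

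Recently, Koana and Kumabe [12] derandomized the gammoid-based kernel for Odd Cycle Transversal. That application needs representative families of tuples with one element from each summand of a direct sum. A couple puts two elements into the *same* gammoid, and we know of no way to apply their method to this case. For the same reason, the deterministic algorithms for matroid intersection of Huang and Ward [11] do not apply.

**Our contributions.** Our first result settles the deterministic complexity of the problem of Marx and Schlotter.

**Theorem 1.** *Maximum Matching with Couples can be solved deterministically in $2^{O(k^2\log k)}\cdot n^{O(1)}$ time, where $k$ is the number of couples.*

It follows from a structural result that holds for all gammoids.

**Theorem 2.** *Given a digraph $D=(V,A)$, a target set $T\subseteq V$, and an integer $r$, one can deterministically compute $2^{O(r^2\log r)}\log n$ partial colorings of $V$ with $r$ colors, in $2^{O(r^2\log r)}\cdot n^{O(1)}$ time, such that the following holds. A set of at most $r$ vertices is linked if and only if it is colorful under at least one of the colorings.*

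The general idea comes from the algorithm of Chen, Hermelin, Sorge, and Yedidsion [3] for Egalitarian Stable Roommates with ties. There, unboundedly many pairs may conflict with the few costly pairs of a solution, but these conflicts are due to a small set of agents, called *culprits*. Derandomized random separation [2] guesses the role of each culprit. Deleting the pairs that contradict the guess leaves a conflict-free instance that still contains the solution.

We follow this plan with paths in place of pairs. Our culprits are vertices on the paths of a solution. We show that each path needs only $r-1$ of them, however long it is (Lemma 1). We then guess which path owns each culprit and discard the vertices that contradict the guess. After this, *any* choice of one vertex per color is linked, although the algorithm has not constructed any paths.

To locate the culprits we use important cuts [4, 17]. These were first combined with random sampling by Marx and Razgon [19], and in digraphs by Chitnis, Hajiaghayi, and Marx [5]. The connection between gammoids and extremal minimum cuts is central to the work of Kratsch and Wahlström [14].

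The method also handles costs. Let $\gamma$ bound the additional cost that the couples may impose on the singles.

**Theorem 3.** *Min-Cost Matching with Couples can be solved deterministically in $2^{O(k^2(\gamma+1)^3\log k)}\cdot n^{O(1)}$ time.*

Table 1 summarizes the main consequences. We do not construct a matrix representing the gammoid, and our dependence on the parameter is worse than the single-exponential one that randomized algorithms achieve.

| Problem | Parameter | Known fixed-parameter algorithm | This paper (deterministic) |
|---|---|---|---|
| Maximum Matching with Couples | $k$ couples | randomized [20] | $2^{O(k^2\log k)}n^{O(1)}$ (Theorem 1) |
| Gammoid Packing | $r$ packed elements | randomized [18, 8] | $2^{O(r^2\log r)}n^{O(1)}$ (Theorem 5) |
| Representative families in gammoids | rank $r$ | randomized [18, 8] | $2^{O(r^2\log r)}n^{O(1)}$ (Corollary 1) |
| Reliable Terminals | $r$ paths | randomized [18] | $2^{O(r^2\log r)}n^{O(1)}$ (Corollary 2) |

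*Table 1: Overview of the results.*

The problem is also related to Exact Matching, since a couple can be viewed as a specially colored edge joining two posts. Such edges make the graph non-bipartite. Du's recent polynomial-time algorithm [7] is for bipartite graphs, and Goel's deterministic algorithm [9] for general graphs takes $2^{n^{o(1)}}$ time.

## 2 Definitions and notations

We write $[r]=\{1,\dots,r\}$ and let $n$ denote the input size. We assume $k,r\ge2$. For a function $f$ and a set $X$, sums such as $\sum_{x\in X}f(x)$ are abbreviated $f(X)$ when $f$ is a cost, length, or price.

**Markets.** A market consists of hospitals with capacities, a set $S$ of singles, and $k$ couples. Each single has a list of acceptable hospitals. Each couple has a list of acceptable pairs of hospitals, where the two hospitals may coincide. An *assignment* respects the capacities, gives each single an acceptable hospital or nothing, and gives each couple an acceptable pair or nothing.

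> **Maximum Matching with Couples**
> **Input:** A market.
> **Task:** Find an assignment that places as many residents as possible.

In a market *with costs*, each single has a nonnegative integer cost for each acceptable hospital, and each couple has an integer cost for each acceptable pair. Costs are encoded in binary. Let $c^*$ be the minimum cost of placing all singles when the couples are absent.

> **Min-Cost Matching with Couples**
> **Input:** A market with costs and an integer $\gamma\ge0$.
> **Task:** Among the assignments that place all residents and charge the singles at most $c^*+\gamma$ in total, find one of minimum total cost.

We cap each capacity at the number of residents and split the hospitals into unit *posts*, which form a set $H$. Each single then accepts a set of posts, and each couple accepts a family of two-element sets of posts.

**Linked sets.** Let $D=(V,A)$ be a digraph and $T\subseteq V$. A *linkage* of $X\subseteq V$ consists of $|X|$ vertex-disjoint directed paths that start in $X$ and end in $T$. Paths may consist of one vertex. The set $X$ is *linked* if it has a linkage. If the arcs have nonnegative integer lengths $\ell$, then $\operatorname{cost}(X)$ is the minimum total length of a linkage of $X$, or $\infty$ if there is none.

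**Colorings.** A *partial coloring* maps a subset of $V$ to $[r]$. A set is *colorful* if all its vertices are colored and their colors are distinct. We use the following multi-color form of random separation.

**Proposition 1** ([22]). *For every $m$, one can deterministically compute $2^{O(m\log r)}\log n$ maps $V\to[r]$, in $2^{O(m\log r)}n^{O(1)}$ time, such that every map from at most $m$ vertices to $[r]$ is the restriction of one of them.*

To obtain these maps, compose each member of an $(n,m)$-perfect hash family [22] with every map $[m]\to[r]$. We call the result an *$m$-separating family*.

**Networks and regions.** A *network* is a digraph with a sink node $\tau$ in which each arc is either *inner* or *outer*. A *region* is a set $R$ of nodes that does not contain $\tau$ and is left by no outer arc. Its *boundary* $\partial R$ is the set of arcs leaving it, and $d(R)=|\partial R|$. Unions and intersections of regions are regions, and

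$$d(R\cup Q)+d(R\cap Q)\le d(R)+d(Q).\tag{1}$$

For $a\in R$, let $R[a]$ be the set of nodes reachable from $a$ by paths inside $R$. An arc leaving $R[a]$ cannot end in $R$. Hence

$$R[a]\text{ is a region and }\partial R[a]\subseteq\partial R.\tag{2}$$

We say that a region $R$ is

- *$a$-rooted* if $a\in R$ and $R=R[a]$;
- *$a$-important* if it is $a$-rooted and no $a$-rooted region $R'\supsetneq R$ has $d(R')\le d(R)$;
- *closed* if no region $R'\supsetneq R$ has $d(R')\le d(R)$.

If each outer arc is replaced by $s+1$ parallel arcs, then the $a$-important regions with $d(R)\le s$ are exactly the source sides of the important $a$–$\tau$ cuts of size at most $s$. The standard bound on such cuts gives the following.

**Proposition 2** ([4, 17]; see [6, Chapter 8] for digraphs). *A network with $N$ nodes has at most $4^s$ regions that are $a$-important and satisfy $d(R)\le s$. They can be listed in $4^s(N+s)^{O(1)}$ time.*

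## 3 Covering linked sets by colorings

Section 3.1 proves two lemmas on arbitrary networks. Section 3.2 derives Theorem 2 from them, and Section 3.3 extends it to arcs with lengths.

### 3.1 Finding the culprits

A path from $a$ to $\tau$ leaves every region that contains $a$. There may be exponentially many important regions, but the path can leave them for the first time at only a few places.

**Lemma 1.** *Let $P$ be a path from $a$ to $\tau$, and let $s\ge1$. There is a set $C$ of at most $s$ arcs of $P$ that intersects $\partial R$ for every $a$-important region $R$ with $d(R)\le s$.*

*Proof.* Let $a=a_1,\dots,a_q=\tau$ be the nodes of $P$. Let $\lambda_i$ be the minimum of $d(Q)$ over the regions $Q$ containing $a_1,\dots,a_i$, with $\lambda_i=\infty$ if there is no such region. Then $1\le\lambda_1\le\dots\le\lambda_q=\infty$. Define

$$C=\{(a_i,a_{i+1})\mid \lambda_i\le s\text{ and }\lambda_i<\lambda_{i+1}\}.$$

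Distinct arcs of $C$ have distinct values $\lambda_i\in[s]$, so $|C|\le s$.

Let $R$ be $a$-important with $d(R)\le s$, and let $(a_i,a_{i+1})$ be the first arc of $P$ that leaves $R$. Then $\lambda_i\le d(R)\le s$. Suppose, towards a contradiction, that $\lambda_{i+1}=\lambda_i$. Choose a region $Q$ that contains $a_1,\dots,a_{i+1}$ and has $d(Q)=\lambda_i$.

The region $R\cap Q$ contains $a_1,\dots,a_i$, so $d(R\cap Q)\ge d(Q)$. By (1), $d(R\cup Q)\le d(R)$. By (2), the $a$-rooted region $R'=(R\cup Q)[a]$ satisfies $d(R')\le d(R)$. But $R'$ contains both $R$ and $a_{i+1}\notin R$, contradicting the importance of $R$. Hence $(a_i,a_{i+1})\in C\cap\partial R$. ∎

We call the inner arcs of $C$ the *culprits* of $P$. Since boundaries consist of inner arcs, the culprits alone intersect all the boundaries in Lemma 1.

The second lemma is a form of the usual pushing argument for important cuts. It shows that an obstacle for a set of nodes is visible from each of its members.

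**Lemma 2.** *If $R$ is closed and $a\in R$, then $R[a]$ is $a$-important.*

*Proof.* Suppose that an $a$-rooted region $R'\supsetneq R[a]$ has $d(R')\le d(R[a])$. Each arc of $\partial R[a]$ starts in $R\cap R'$ and, by (2), ends outside $R$. Hence $d(R\cap R')\ge d(R[a])\ge d(R')$. By (1), $d(R\cup R')\le d(R)$, so $R'\subseteq R$ because $R$ is closed. As $R'$ is $a$-rooted, this gives $R'\subseteq R[a]$, a contradiction. ∎

### 3.2 Warm-up: Arcs without lengths

The *split network* of $(D,T)$ has a sink $\tau$ and nodes $v^-,v^+$ for each $v\in V$. Its inner arcs are the arcs $(v^-,v^+)$, and we *label* such an arc with $v$. Its outer arcs are $(u^+,v^-)$ for $(u,v)\in A$ and $(t^+,\tau)$ for $t\in T$. Given a map $h\colon V\to[r]$, the *color* of an inner arc is the value of $h$ on its label.

**The algorithm.** The colorings are constructed in three phases.

> **Algorithm 1.**
>
> **Phase 1.** For each $v\in V$, compute the list $\mathcal R(v)$ of all $v^-$-important regions $R$ with $d(R)\le r-1$.
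>
> **Phase 2.** Compute an $r^2$-separating family $\mathcal F$ of maps $V\to[r]$.
>
> **Phase 3.** For each $h\in\mathcal F$, output the following partial coloring $\chi_h$. If the boundary of every region in $\mathcal R(v)$ contains an arc of color $h(v)$, then set $\chi_h(v)=h(v)$. Otherwise, leave $v$ uncolored.

We first show that Phase 3 removes all conflicts, whatever the map $h$ is.

**Lemma 3.** *If $X$ is colorful under $\chi_h$, then $X$ is linked.*

*Proof.* Note that $|X|\le r$. Suppose that $X$ is not linked. By Menger's theorem, a set $Z$ of fewer than $|X|$ vertices meets all paths from $X$ to $T$. Consider the nodes reachable from $X^-=\{x^-\mid x\in X\}$ without using inner arcs labeled by $Z$. They form a region that contains $X^-$ and has fewer than $|X|$ boundary arcs.

Among the regions containing $X^-$, choose $R$ with $d(R)$ minimum and, subject to this, inclusion-maximal. Then $R$ is closed and $d(R)<|X|\le r$.

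For each $x\in X$, Lemma 2 and (2) give $R[x^-]\in\mathcal R(x)$. Since $x$ is colored, $\partial R[x^-]\subseteq\partial R$ contains an arc of color $h(x)$. These $|X|$ colors are distinct, so $d(R)\ge|X|$, a contradiction. ∎

Next we show that some map in $\mathcal F$ preserves any given solution.

**Lemma 4.** *If $X$ is linked and $|X|\le r$, then $X$ is colorful under $\chi_h$ for some $h\in\mathcal F$.*

*Proof.* Let $X=\{x_1,\dots,x_j\}$ have the linkage $P_1,\dots,P_j$. Each $P_i$ corresponds to a path from $x_i^-$ to $\tau$ in the split network. Apply Lemma 1 to this path with $s=r-1$, and let $C_i$ consist of $x_i$ and the labels of the culprits.

We have $|C_i|\le r$ and $C_i\subseteq V(P_i)$. Thus the sets $C_i$ are pairwise disjoint and contain at most $r^2$ vertices in total. Some $h\in\mathcal F$ therefore takes the value $i$ on all of $C_i$, for every $i$. The boundary of each region in $\mathcal R(x_i)$ contains one of the culprits, and hence an arc of color $i$. Thus $\chi_h(x_i)=i$. ∎

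Lemmas 3 and 4 establish correctness. Propositions 1 and 2 bound the running time and the number of colorings. This proves Theorem 2.

### 3.3 Arcs with lengths

With lengths, each coloring comes with a charge for every vertex. The charges of a colorful set bound the length of its best linkage.

**Theorem 4.** *Given $D$, $T$, nonnegative integer arc lengths, and integers $r$ and $\gamma\ge0$, one can deterministically compute, in $2^{O(r^2(\gamma+1)^3\log r)}n^{O(1)}$ time, a family of pairs $(h,\varphi)$ with $h\colon V\to[r]$ and $\varphi\colon V\to\{0,\dots,\gamma+1\}$ such that the following hold.*

1. *For every pair, if $X$ is colorful under $h$ and $\varphi(X)\le\gamma$, then $\operatorname{cost}(X)\le\varphi(X)$.*
2. *If $|X|\le r$ and $\operatorname{cost}(X)\le\gamma$, then for some pair, $X$ is colorful under $h$ and $\varphi(X)\le\operatorname{cost}(X)$.*

Put $\Gamma=\gamma+1$. In the split network, give $(u^+,v^-)$ the length $\ell(u,v)$, and give all other arcs length zero. A *potential* is a map $p$ from the nodes to $\{0,\dots,\Gamma\}$ with $p(\tau)=0$ and $p(a)\le p(b)+\ell(a,b)$ for every outer arc $(a,b)$. Its *value* for a set $X$ is

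$$\operatorname{val}_X(p)=\sum_{x\in X}p(x^-)-\sum_{v\in V}\max\{0,\,p(v^-)-p(v^+)\}.$$

The following lemma takes the place of Menger's theorem.

**Lemma 5.** *For every $X\subseteq V$, some potential $p$ has $\operatorname{val}_X(p)\ge\min\{\operatorname{cost}(X),\Gamma\}$.*

*Proof.* Give the inner arcs capacity one and the outer arcs unbounded capacity. For each $v\in V$, add an uncapacitated *escape arc* $(v^-,\tau)$ of length $\Gamma$. Consider a minimum-cost integral flow that sends one unit from each $x^-$, $x\in X$, to $\tau$. This flow either uses an escape arc or contains a linkage of $X$. Its cost is therefore at least $\min\{\operatorname{cost}(X),\Gamma\}$.

By minimum-cost flow duality [23], this cost equals $\operatorname{val}_X(p)$ for some integer-valued map $p$ with $p(\tau)=0$ and $p(a)\le p(b)+\ell(a,b)$ on all uncapacitated arcs. The escape arcs ensure that $p(x^-)\le\Gamma$.

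Now replace negative values of $p$ by $0$ and values above $\Gamma$ by $\Gamma$. This preserves the inequalities, decreases no $p(x^-)$, and increases no term of the second sum. The result is the required potential. ∎

To use Section 3.1, we turn potentials into regions. The *layered network* has a sink $\tau$ and a node $(a,i)$ for each node $a\neq\tau$ of the split network and each $i\in[\Gamma]$. We identify every $(\tau,i)$ with $\tau$. The arcs are as follows.

- For $v\in V$ and $i\in[\Gamma]$, there is an inner arc from $(v^-,i)$ to $(v^+,i)$, labeled $v$.
- For $a\ne\tau$ and $i\ge2$, there is an outer arc from $(a,i)$ to $(a,i-1)$.
- For each outer arc $(a,b)$ of the split network and each $i\in[\Gamma]$ with $i>\ell(a,b)$, there is an outer arc from $(a,i)$ to $(b,i-\ell(a,b))$.

The map $p\mapsto R_p=\{(a,i)\mid i\le p(a)\}$ is an order-preserving bijection between potentials and regions, with an order-preserving inverse. The boundary of $R_p$ has exactly $\max\{0,p(v^-)-p(v^+)\}$ arcs labeled $v$. Hence

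$$\operatorname{val}_X(p)=\sum_{x\in X}p(x^-)-d(R_p).\tag{3}$$

**The algorithm.** Put $s=r\Gamma$. For $v\in V$ and $g\in[\Gamma]$, compute the list $\mathcal R(v,g)$ of all $(v^-,g)$-important regions with at most $s$ boundary arcs. Then compute an $m$-separating family $\mathcal F$ for $m=r(r\Gamma^3+1)$.

For $h\in\mathcal F$, let $d_c(R)$ be the number of arcs of color $c$ in $\partial R$. Output the pair $(h,\varphi)$, where

$$\varphi(v)=\max\Big(\{0\}\cup\{\,g-d_{h(v)}(R)\mid g\in[\Gamma],\ R\in\mathcal R(v,g)\}\Big).$$

The running time follows from Propositions 1 and 2.

*Proof of Theorem 4.* For the first statement, let $X$ be colorful under $h$ with $\varphi(X)\le\gamma$. Choose a potential $p$ of maximum value for $X$ such that, subject to this, $R=R_p$ is inclusion-maximal.

By (3), a larger region with no more boundary arcs would give a value at least as large. Thus $R$ is closed. The zero potential has value zero, so $d(R)\le\sum_{x\in X}p(x^-)\le s$.

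Let $x\in X$ and $g=p(x^-)$. If $g\ge1$, then $R[(x^-,g)]\in\mathcal R(x,g)$ by Lemma 2 and (2). By (2) again and the definition of $\varphi$,

$$p(x^-)\le\varphi(x)+d_{h(x)}(R).$$

This inequality also holds if $g=0$. The colors $h(x)$ are distinct, so summing over $X$ and using (3) gives $\operatorname{val}_X(p)\le\varphi(X)$. By Lemma 5,

$$\min\{\operatorname{cost}(X),\Gamma\}\le\varphi(X)<\Gamma.$$

Hence $\operatorname{cost}(X)\le\varphi(X)$.

For the second statement, let $P_1,\dots,P_j$ be a minimum-length linkage of $X=\{x_1,\dots,x_j\}$, and let $\ell_i$ be the length of $P_i$. For all integers $g,g'$ with $\ell_i<g'\le g\le\Gamma$, define a path $P_i^{g,g'}$ in the layered network. It descends from $(x_i^-,g)$ to $(x_i^-,g')$ and then follows $P_i$ to $\tau$, with its layer dropping by the length of each arc it traverses. The path exists because $g'>\ell_i$. For fixed $i$ and $g$, these paths share no inner arc.

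Apply Lemma 1 to each of these paths. Let $C_i$ consist of $x_i$ and the labels of the culprits of all paths $P_i^{g,g'}$. Then $C_i\subseteq V(P_i)$ and $|C_i|\le\Gamma^2s+1=r\Gamma^3+1$. The sets $C_i$ are disjoint, so some $h\in\mathcal F$ takes the value $i$ on all of $C_i$, for every $i$. In particular, $X$ is colorful under $h$.

Let $R\in\mathcal R(x_i,g)$. Its boundary contains a culprit of $P_i^{g,g'}$ for every $g'$ with $\ell_i<g'\le g$. These arcs are distinct and have color $i$, so $d_i(R)\ge g-\ell_i$. Thus $\varphi(x_i)\le\ell_i$, and summing gives $\varphi(X)\le\operatorname{cost}(X)$. ∎

## 4 Making room for couples

We first solve a general packing problem and then reduce the market problems to it.

### 4.1 Packing blocks into a linked set

> **Gammoid Packing**
> **Input:** A digraph $D=(V,A)$, a set $T\subseteq V$, families $\mathcal B_1,\dots,\mathcal B_k$ of *blocks*, each block a set of at most $q$ vertices, and an integer weight $w(B)$ for each block.
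> **Task:** Choose pairwise disjoint blocks $B_i\in\mathcal B_i$ whose union is linked, minimizing the total weight.

When all families are equal and all blocks have size $q$, this is weighted matroid $q$-parity for gammoids.

**Theorem 5.** *Gammoid Packing can be solved deterministically in $2^{O(r^2\log r)}n^{O(1)}$ time, where $r=kq$.*

*Proof.* For each coloring $\chi$ from Theorem 2, we run the usual color-coding dynamic program [1]. For $0\le i\le k$ and $J\subseteq[r]$, let $W[i,J]$ be the minimum weight of colorful blocks $B_1\in\mathcal B_1,\dots,B_i\in\mathcal B_i$ whose color sets are disjoint and have union $J$. We have $W[0,\emptyset]=0$ and $W[0,J]=\infty$ for $J\neq\emptyset$. Writing $\chi(B)$ for the color set of $B$,

$$W[i,J]=\min\{\,w(B)+W[i-1,J\setminus\chi(B)]\mid B\in\mathcal B_i\text{ is colorful and }\chi(B)\subseteq J\,\}.$$

Blocks with disjoint color sets are disjoint. Their union is colorful, and hence linked. Conversely, the union of an optimal solution is colorful under some $\chi$. The smallest entry $W[k,J]$ over all $\chi$ and $J$ is therefore the optimum, and the blocks are recovered by tracing back. ∎

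### 4.2 Displacing the singles

The next lemma is the standard correspondence between matchings and linkages, with costs included.

**Lemma 6.** *Let $G$ be a bipartite graph between singles $S$ and posts $H$, with nonnegative integer edge costs $c$. Suppose that some matching covers $S$, and let $c^*$ be the minimum cost of such a matching. In polynomial time, one can compute a digraph on $H$ with nonnegative integer lengths, a set $T\subseteq H$, and nonnegative integer prices $y$ on $H$ with the following property. For every $X\subseteq H$, the minimum cost of a matching that covers $S$ and avoids $X$ equals*

$$c^*+y(X)+\operatorname{cost}(X),$$

*where both quantities may be infinite.*

*Proof.* Compute a minimum-cost matching $M$ covering $S$, and let $T$ be the set of posts that $M$ leaves vacant. Linear programming duality [23] provides integers $z_\sigma$ for $\sigma\in S$ and $y_a\ge0$ for $a\in H$ with the following properties. The prices vanish on $T$, and the reduced costs

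$$\bar c(\sigma,a)=c(\sigma,a)+y_a-z_\sigma$$

are nonnegative and vanish on $M$. Consequently, if a matching $M'$ covers $S$ and leaves the set $U$ of posts vacant, then

$$c(M')=c^*+\bar c(M')+y(U).\tag{4}$$

For each post $a\notin T$ and each other post $b$ acceptable to the single $M(a)$, create an arc $(a,b)$ of length $\bar c(M(a),b)$.

Given a linkage of $X$, move the single $M(a)$ to $b$ for every arc $(a,b)$ of the linkage. The resulting matching $M'$ covers $S$ and avoids $X$. Its reduced cost is the length of the linkage, and its vacant posts outside $X$ lie in $T$. By (4), a minimum-length linkage yields a matching of the stated cost.

Conversely, let $M'$ cover $S$ and avoid $X$. For each single whose post differs in $M$ and $M'$, select the arc from the old post to the new one. The selected arcs have total length $\bar c(M')$. Each post is entered and left by at most one of them, and no post of $X$ is entered.

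If a post outside $T$ lies in $X$ or is entered, then its old single has moved, so a selected arc leaves it. Following the selected arcs from $X$ therefore gives a linkage. Thus $\bar c(M')\ge\operatorname{cost}(X)$. Since $X\subseteq U$, equation (4) gives $c(M')\ge c^*+y(X)+\operatorname{cost}(X)$. ∎

In particular, all singles can be placed outside $X$ if and only if $X$ is linked. We can now prove the two results on markets.

*Proof of Theorem 1.* For each $u\in\{0,\dots,|S|\}$, add $u$ dummy posts that are acceptable to every single and to no couple. If the singles cannot all be matched in this enlarged market, discard $u$. Otherwise, apply Lemma 6 with zero costs. A set $X$ of real posts is then linked if and only if at least $|S|-u$ singles can be placed on real posts outside $X$.

Let $\mathcal B_i$ consist of the pairs of posts acceptable to couple $i$, each of weight $-2$, together with the empty block, of weight zero. Apply Theorem 5 with $q=2$. A solution of weight $-2j$, followed by one bipartite matching computation, gives an assignment that places at least $|S|-u+2j$ residents.

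An optimal assignment that leaves $u$ singles unplaced is a feasible solution for that value of $u$. Hence the best assignment found over all $u$ is optimal. ∎

*Proof of Theorem 3.* Reject if the singles cannot all be placed. Otherwise, apply Lemma 6, and then apply Theorem 4 with $r=2k$.

For each pair $(h,\varphi)$, put $\psi=\varphi+y$. Choose one acceptable pair of posts for each couple so that the pairs are disjoint and their union $X$ is colorful with $\psi(X)\le\gamma$. Subject to this, minimize $\psi(X)$ plus the cost of the couples. The dynamic program of Theorem 5 does so once the current value of $\psi$, a number in $\{0,\dots,\gamma\}$, is added to its state.

For any such choice, $\varphi(X)\le\gamma$, so Theorem 4(1) gives $\operatorname{cost}(X)\le\varphi(X)$. By Lemma 6, the singles can be placed outside $X$ at cost at most $c^*+\psi(X)\le c^*+\gamma$. We therefore obtain a feasible assignment whose total cost is at most $c^*$ plus the computed value.

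Conversely, let $X$ be the set of posts used by the couples in an optimal assignment. By Lemma 6, the singles pay at least $c^*+y(X)+\operatorname{cost}(X)$, so $y(X)+\operatorname{cost}(X)\le\gamma$. By Theorem 4(2), some pair makes $X$ colorful with $\psi(X)\le y(X)+\operatorname{cost}(X)$. For this pair, $c^*$ plus the computed value is at most the optimum. ∎

### 4.3 Further consequences

Let $\mathcal X$ be a weighted family of $p$-element vertex sets. A subfamily $\mathcal X'$ is *$q$-representative* if the following holds for every set $Y$ of at most $q$ vertices. Whenever some $X\in\mathcal X$ is disjoint from $Y$ and $X\cup Y$ is linked, some $X'\in\mathcal X'$ of no larger weight has the same two properties.

**Corollary 1.** *Let $r=p+q$. A $q$-representative subfamily of size $2^{O(r^2\log r)}\log n$ can be computed deterministically in $2^{O(r^2\log r)}n^{O(1)}$ time.*

*Proof.* For each coloring from Theorem 2 and each set $J$ of $p$ colors, keep one lightest colorful member of $\mathcal X$ with color set $J$. Suppose that $X$ and $Y$ are disjoint and $X\cup Y$ is linked. Some coloring makes $X\cup Y$ colorful. The member $X'$ kept for this coloring and the color set of $X$ is disjoint from $Y$ and is no heavier than $X$. The set $X'\cup Y$ is colorful, and hence linked. ∎

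In Reliable Terminals [18], we are given a digraph with disjoint sets of sources and terminals. We must choose $k$ terminals and, for each of them, $q$ paths from sources to that terminal. All $kq$ paths must be disjoint, except that paths to the same terminal share their last vertex.

**Corollary 2.** *Reliable Terminals can be solved deterministically in $2^{O(r^2\log r)}n^{O(1)}$ time, where $r=kq$.*

*Proof.* Reverse all arcs and let $T$ be the set of sources. Give each terminal $q-1$ copies that have the same out-neighbors and no incoming arcs. Each terminal forms a block with its copies. A set of $k$ terminals is a solution if and only if the union of their blocks is linked, so Theorem 5 applies. ∎

Finally, the bipartite graph of singles and posts can be replaced by an arbitrary graph.

**Corollary 3.** *Let $G$ be a graph, and let $E_1,\dots,E_k$ be sets of weighted vertex pairs. In deterministic $2^{O(k^2\log k)}n^{O(1)}$ time, one can find a minimum-weight choice of disjoint pairs $e_i\in E_i$ such that some maximum matching of $G$ avoids all their vertices, or report that there is none.*

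*Proof.* Let $D_0$ be the set of vertices missed by some maximum matching, and let $A_0$ be the set of their neighbors outside $D_0$. Both sets can be computed in polynomial time. By the Gallai–Edmonds theorem [16], some maximum matching avoids $X$ if and only if the following hold:

- $X\subseteq D_0$;
- each component of $G[D_0]$ contains at most one vertex of $X$;
- $A_0$ can be matched into distinct components of $G[D_0]$ that do not meet $X$.

Apply Lemma 6 with zero costs, taking $A_0$ as the singles and the components as the posts. Add the vertices of $G$ to the resulting digraph, with one arc from each vertex of $D_0$ to its component. A set $X\subseteq V(G)$ is now linked if and only if it satisfies the three conditions. Apply Theorem 5 with $q=2$. ∎

If a maximum matching of $G$ misses exactly $2k$ vertices, then Corollary 3 finds a perfect matching consisting of edges of $G$ and exactly one pair from each $E_i$. This is a special case, on general graphs, of the Exact Multicolored Matching problem of Koana, Kumabe, and Otachi [13].

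## 5 Conclusion and outlook

We showed that Maximum Matching with Couples is deterministically fixed-parameter tractable in the number of couples. The reason is that the small independent sets of any gammoid are exactly the colorful sets of a few colorings, and these colorings can be found by separating a bounded number of culprits.

Several questions remain. First, can the factor $2^{O(r^2\log r)}$ be made single-exponential? Second, can the dependence on $\gamma$ be removed from Theorem 3? Third, our argument uses the fact that all paths run to one common target set. In Exact Matching with $k$ red edges, the chosen edges determine both ends of the paths. We have not resolved whether that problem is deterministically fixed-parameter tractable on general graphs.
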